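\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathcal L}
\DeclareMathOperator{\re}{Re}

\title{A short proof that Landau--Siegel zeros do not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of OpenAI's theorem on Landau--Siegel zeros, with
the explicit constants of Banks: if $\chi$ is a primitive real character
of conductor $q\ge 10^{10}$ and $L(\beta,\chi)=0$ with $0<\beta<1$, then
$(1-\beta)\log q\ge 3\times10^{-3}$. We construct an exponential
polynomial by the pigeonhole principle and examine one of its nonzero
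values. That value is selected by a weight which is logarithmic in one
variable. As a result, the proof needs no zero estimate in several
variables, no determinant, and no auxiliary field or prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Background}

The classical zero-free region for $L(s,\chi)$, where $\chi$ is a
primitive real character of conductor $q$, leaves room for one real zero
$\beta$ with $(1-\beta)\log q$ arbitrarily small. This is the
\emph{Landau--Siegel zero}; see~\cite[Ch.~14]{Dav}. Siegel's
bound~\cite{Sie} for $1-\beta$ is ineffective and does not exclude it.

In October 2026, OpenAI~\cite{OAI} proved that $(1-\beta)\log q$ is
bounded below by a positive absolute constant, and Banks~\cite{Ban} made
the proof explicit. The central idea is that the Frobenius congruence at
the primes with $\chi(p)=-1$ gives a certain algebraic integer a very
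large divisor. The difficulty is to show that this integer is not zero.
In~\cite{OAI,Ban} it is a determinant over a biquadratic field, and its
nonvanishing comes from an interpolation theorem proved by convex
geometry.

Several simpler proofs followed. Kerr~\cite{Ker} replaced the determinant
by a pigeonhole argument, and the interpolation theorem by a zero
estimate of Masser. Work of Green~\cite{Gre}, Barreto~\cite{Bar}, and van
Dijk~\cite{vD} (see also~\cite{Ste,Tao}) led to a proof that uses
derivatives and stays inside the quadratic field. There, nonvanishing
comes from a Stepanov-type argument for polynomials in two variables
modulo an auxiliary prime. We know these last papers only through the
versions of Granville~\cite{Gra} and Guo~\cite{Guo}. Guo obtains the
constant $1/100$ for all $q$, and Granville obtains any constant below
one for large $q$.

Each of the proofs in~\cite{Ban,Ker,Gra,Guo} rests on a nonvanishing
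theorem in several variables. Our purpose is to show that this step can
be omitted. All we need in its place is the textbook fact that a nonzero
linear recurrence sequence of order $n$ does not begin with $n$ zeros.

The use of the Frobenius congruence together with a weight on monomials
is due to OpenAI. The pigeonhole principle was brought to the problem by
Kerr, although he applies it to a different object. Our polynomial
coefficients are another way of writing the derivatives
of~\cite{Gre,vD}, and Lemma~\ref{lem:frob} is a form of the divisibility
lemma that Guo attributes to~\cite[Lemma~5.1]{Gre}. Studying the first
nonzero value of an auxiliary function is the method of Gelfond and
Siegel; for an earlier use of transcendence methods with congruences
modulo many primes, see~\cite{CC}. The analytic input is classical and is
also the one used in~\cite{OAI,Ban}. What we believe to be new is the
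weight~\eqref{eq:weight} and the way it removes the zero estimate.

\subsection{Results}

We prove the main theorem of~\cite{Ban}, with the same constants.

\begin{theorem}\label{thm:main}
Let $\chi$ be a primitive real Dirichlet character of conductor $q\ge3$,
and let $\beta\in(0,1)$ be a zero of $L(s,\chi)$. If $q\ge10^{10}$, then
\[
(1-\beta)\log q\ge 3\times10^{-3}.
\]
Hence $(1-\beta)\log q\ge c$ for all $q\ge3$, with an absolute constant
$c>0$. Given the computation in~\cite{LZZ}, the value $c=3\times10^{-3}$
is admissible.
\end{theorem}

\begin{proof}[Proof of the remaining assertions from the first]
The finitely many $L$-functions with $3\le q<10^{10}$ are entire and not
identically zero, so together they have finitely many zeros in $(0,1)$.
This gives $c$. According to~\cite[Theorem~1.1]{LZZ}, every such zero
satisfies $(1-\beta)\log q>\frac15$, which gives the stated value.
\end{proof}

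\subsection{Outline of the proof}

The argument compares the size of one nonzero element $\Delta$ of a
quadratic ring with the size of one of its divisors.

\medskip\noindent\emph{The auxiliary function.}
Let $\alpha$ run over a box in the ring, and let $\bar\alpha$ be its
conjugate. We choose integer polynomials $f_\alpha$, not all zero, so that
\[
F(a,b)=\sum_\alpha f_\alpha(a)\,\alpha^a\,\bar\alpha^{\,b}
\]
vanishes for $a<q^{15}$ and $b<q^{14}$. Since $F(a,0)$ is a linear
recurrence sequence, it is nonzero for some $a<q^{30}$. We let
$\Delta=F(a,b)$ be a nonzero value for which $(a+1)e^{b/q^{13}}$ is least.

\medskip\noindent\emph{The Archimedean bound.}
This choice forces $b<q^{14}$, and hence $a\ge q^{15}$. It follows that
$\Delta$ has size at most $q^{17a/2}$, up to a factor $8^a$.

\medskip\noindent\emph{The $p$-adic bound.}
If $\chi(p)=-1$, then $\alpha^p\equiv\bar\alpha\pmod p$. This and the
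minimality of $(a,b)$ make $\Delta$ divisible by $p^{\lfloor a/p\rfloor}$
whenever $p>(a+1)/q^{13}$.

\medskip\noindent\emph{The comparison.}
The sum of $(\log p)/p$ over $(a+1)/q^{13}<p\le a+1$ is about $13\log q$,
and the two bounds show that the primes with $\chi(p)=-1$ contribute at
most about $\frac{17}{2}\log q$. So there are many primes with
$\chi(p)=1$, which is impossible if $\beta$ is very close to one.

\subsection{Conventions}

From here on $q\ge10^{10}$, and we write
\[
\sL:=\log q,\qquad \delta:=(1-\beta)\sL .
\]
We use the size of $q$ only through the inequalities $\sL>23$ and
$q^{39}<2^q$. The letter $p$ is reserved for primes, and $a,b$ for
nonnegative integers. We set $0^0=1$ and $\deg 0=-\infty$.

\subsection{The quadratic ring attached to $\chi$}\label{sec:ring}

By~\cite[Ch.~5]{Dav}, there is a nonsquare integer $D$ with $|D|=q$ such
that $\chi(p)$ is the Legendre symbol $(D/p)$ for all odd $p$. Put
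$\cO:=\Z[\sqrt D\,]\subset\C$. For $\alpha=u+v\sqrt D$ with $u,v\in\Z$,
define
\[
\bar\alpha:=u-v\sqrt D,\qquad \|\alpha\|:=|u|+|v|\sqrt{|D|}.
\]
Then $\|\bar\alpha\|=\|\alpha\|$,
$\|\alpha+\gamma\|\le\|\alpha\|+\|\gamma\|$, and
$\|\alpha\gamma\|\le\|\alpha\|\,\|\gamma\|$. If $m$ is a positive integer,
every nonzero $\alpha\in m\cO$ has $\|\alpha\|\ge m$. For an odd prime $p$
with $\chi(p)=-1$, the congruences of Fermat and Euler give
\begin{equation}\label{eq:euler}
\alpha^p\equiv u+vD^{(p-1)/2}\sqrt D\equiv\bar\alpha\pmod{p\cO}.
\end{equation}

\section{Analytic input}

We use the estimates of Mertens and Chebyshev in the weak form
\begin{equation}\label{eq:mertens}
\Bigl|\sum_{p\le x}\frac{\log p}{p}-\log x\Bigr|\le2,
\qquad \sum_{p\le x}\log p\le 2x\qquad(x\ge319);
\end{equation}
see~\cite[Theorems~6 and~9]{RS}. We also use the partial fraction
formulas of~\cite[Ch.~12]{Dav}, which for real $s>1$ read
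\begin{align*}
-\frac{\zeta'}{\zeta}(s)&=\frac1{s-1}
+\frac12\Bigl(\frac{\Gamma'}{\Gamma}\Bigl(\frac s2+1\Bigr)-\log\pi\Bigr)
-\sum_\rho\re\frac1{s-\rho},\\
-\frac{L'}{L}(s,\chi)&=\frac{\sL}{2}
+\frac12\Bigl(\frac{\Gamma'}{\Gamma}\Bigl(\frac{s+\epsilon}2\Bigr)-\log\pi\Bigr)
-\sum_\rho\re\frac1{s-\rho}.
\end{align*}
Here $\epsilon=(1-\chi(-1))/2$, and in each line $\rho$ runs over the
nontrivial zeros of the function concerned.

\begin{lemma}[Prime bias]\label{lem:bias}
We have
\[
\sum_{\substack{p\le q^{30}\\ \chi(p)=1}}\frac{\log p}{p}
\le\Bigl(\frac98+900\,\delta\Bigr)\sL .
\]
\end{lemma}

\begin{proof}
Take $s:=1+1/(20\sL)$ and add the two formulas. The terms in large
parentheses are negative, because
$(\Gamma'/\Gamma)(x)\le(\Gamma'/\Gamma)(2)<\frac12<\log\pi$ for
$0<x\le2$. Each $\re\bigl(1/(s-\rho)\bigr)$ is positive. Keeping only the
zero $\beta$, we obtain
\[
\sum_{n\ge1}\frac{\Lambda(n)(1+\chi(n))}{n^s}
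\le\frac{\sL}2+\frac1{s-1}-\frac1{s-\beta}
\le\frac{\sL}2+\frac{1-\beta}{(s-1)^2}
=\Bigl(\frac12+400\,\delta\Bigr)\sL .
\]
No term on the left is negative. A prime $p\le q^{30}$ with $\chi(p)=1$
contributes at least $\frac49(\log p)/p$, since
$p^{s-1}\le e^{3/2}<\frac92$. Multiplying by $\frac94$ gives the lemma.
\end{proof}

\section{The auxiliary function and the Archimedean bound}

\subsection{The points}

Put
\[
W:=q^{13},\qquad B:=q^{14},\qquad A:=q^{15},\qquad X:=q^{30},\qquad
R:=2q^{17/2},
\]
and let
\[
\Omega:=\{u+v\sqrt D:\ u,v\in\Z,\ 1\le u,v\le q^8\}.
\]
This set has $q^{16}=X/B$ elements. Each is nonzero and satisfies
$\|\alpha\|\le R$. Let $\cM$ be the additive group of all functions
\begin{equation}\label{eq:F}
F(a,b)=\sum_{\alpha\in\Omega}f_\alpha(a)\,\alpha^a\,\bar\alpha^{\,b},
\qquad f_\alpha\in\cO[t],\quad \deg f_\alpha<B.
\end{equation}
Their values lie in $\cO$. The polynomials $f_\alpha$ have $X$
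coefficients in total. The next lemma is the standard fact about
recurrences mentioned in the introduction.

\begin{lemma}[Nonvanishing]\label{lem:nonvanish}
If some $f_\alpha$ in~\eqref{eq:F} is nonzero, then $F(a,0)\ne0$ for some
$a<X$.
\end{lemma}

\begin{proof}
Let $E$ be the shift $a\mapsto a+1$ on sequences. For a polynomial $g$,
the operator $E-\gamma$ sends $g(a)\alpha^a$ to
$\bigl(\alpha g(a+1)-\gamma g(a)\bigr)\alpha^a$. This preserves the degree
of $g$ if $\gamma\ne\alpha$. If $\gamma=\alpha$, it kills constants and
lowers positive degrees by exactly one. Choose $\gamma\in\Omega$ with
$f_\gamma\ne0$. Then
\[
(E-\gamma)^{\deg f_\gamma}\prod_{\alpha\in\Omega\setminus\{\gamma\}}(E-\alpha)^B
\]
sends $F(a,0)$ to a nonzero constant times $\gamma^a$. This operator has
degree less than $X$ in $E$, so evaluation at $a=0$ gives a nonzero linear
combination of $F(0,0),\ldots,F(X-1,0)$.
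\end{proof}

\subsection{The construction}

\begin{lemma}[Auxiliary function]\label{lem:aux}
There is a function $F$ of the form~\eqref{eq:F}, with the $f_\alpha$ not
all zero, such that
\begin{alignat}{2}
F(a,b)&=0&\qquad&(a<A,\ b<B),\label{eq:zero}\\
\|F(a,b)\|&\le4^AR^a&\qquad&(a<X,\ b<B).\label{eq:size}
\end{alignat}
\end{lemma}

\begin{proof}
The bound~\eqref{eq:size} holds whenever the $X$ coefficients are integers
in $[-2^A,2^A]$. Indeed, in that case
\[
\|F(a,b)\|\le X\cdot2^A\cdot X^{B-1}R^{a+B}=2^A(XR)^BR^a,
\]
and $(XR)^B\le q^{39B}\le2^{qB}=2^A$.

Now consider the $2^{AX}$ choices of coefficients from
$\{1,\ldots,2^A\}$. For $a<A$ and $b<B$, both coordinates of $F(a,b)$ have
absolute value at most $(4R)^A$. As $12R\le q^9$, this leaves at most
$(3(4R)^A)^2\le q^{18A}$ possible values of $F(a,b)$. There are $AB=X/q$
such pairs $(a,b)$, so the number of possible arrays of values is at most
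$q^{18AX/q}<2^{AX}$. Two different choices of coefficients therefore give
the same array, and their difference has both properties.
\end{proof}

\subsection{The weight}

Fix $F$ as in Lemma~\ref{lem:aux}, and define
\begin{equation}\label{eq:weight}
w(a,b):=(a+1)\,e^{b/W}.
\end{equation}
Only finitely many pairs have weight below a given bound. By
Lemma~\ref{lem:nonvanish}, we can therefore choose a pair $(a_0,b_0)$ of
least weight among those with $F(a,b)\ne0$. Put
\[
\Delta:=F(a_0,b_0)\in\cO\setminus\{0\},\qquad V:=a_0+1 .
\]

\begin{lemma}[Archimedean bound]\label{lem:arch}
We have $A<V\le X$ and $\|\Delta\|\le(4R)^V$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nonvanish} shows that $w(a_0,b_0)\le X$. Hence $V\le X$ and
$b_0\le W\log X=30\sL W<B$. Now~\eqref{eq:zero} forces $a_0\ge A$,
and~\eqref{eq:size} gives $\|\Delta\|\le4^AR^{a_0}\le(4R)^V$.
\end{proof}

\section{The $p$-adic bound}

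\begin{lemma}[Frobenius congruence]\label{lem:frob}
Let $p$ be an odd prime with $\chi(p)=-1$, and let $k\ge0$ be an integer
with $kp\le a$. Then
\[
\sum_{j=0}^k(-1)^j\binom kj F(a-jp,b+j)\in p^k\cO .
\]
\end{lemma}

\begin{proof}
For $G\in\cM$, put $(TG)(a,b):=G(a+p,b)-G(a,b+1)$. The operator $T$
replaces each polynomial $f_\alpha(t)$ in~\eqref{eq:F} by
\[
\alpha^pf_\alpha(t+p)-\bar\alpha f_\alpha(t),
\]
which lies in $p\,\cO[t]$ by~\eqref{eq:euler}. Thus $T\cM\subset p\cM$,
and so $T^k\cM\subset p^k\cM$. By the binomial theorem, the sum in the
lemma is $(T^kF)(a-kp,b)$.
\end{proof}

\begin{lemma}[Prime powers in $\Delta$]\label{lem:extract}
If $p>V/W$ and $\chi(p)=-1$, then
$\Delta\in p^{\lfloor a_0/p\rfloor}\cO$.
\end{lemma}

\begin{proof}
The prime $p$ is odd, as $V/W>q^2$. Apply Lemma~\ref{lem:frob} at
$(a_0,b_0)$ with $k:=\lfloor a_0/p\rfloor$. For $1\le j\le k$ we have
\[
\frac{w(a_0-jp,b_0+j)}{w(a_0,b_0)}
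=\Bigl(1-\frac{jp}{V}\Bigr)e^{j/W}
\le\exp\Bigl(\frac jW-\frac{jp}{V}\Bigr)<1 .
\]
By minimality, these terms of the sum vanish. The term $j=0$ is $\Delta$.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the set of primes in $(V/W,V]$. They all exceed $q^2$, so $P$
is the disjoint union of the sets $P_+$ and $P_-$ on which $\chi(p)=1$ and
$\chi(p)=-1$, respectively.

\medskip\noindent{\sc Step 1: \it comparison of the two bounds.}
By Lemma~\ref{lem:extract}, both coordinates of $\Delta$ are divisible by
$\prod_{p\in P_-}p^{\lfloor a_0/p\rfloor}$. Since $\Delta\ne0$ and
$\lfloor a_0/p\rfloor\ge V/p-1$, Lemma~\ref{lem:arch} gives
\[
\sum_{p\in P_-}\Bigl(\frac Vp-1\Bigr)\log p\le\log\|\Delta\|\le V\log(4R).
\]
Dividing by $V$ and using the second estimate in~\eqref{eq:mertens}, we
find that
\[
\sum_{p\in P_-}\frac{\log p}{p}\le\log(4R)+2=\frac{17}2\,\sL+\log8+2 .
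\]

\medskip\noindent{\sc Step 2: \it conclusion.}
By the first estimate in~\eqref{eq:mertens}, the sum of $(\log p)/p$ over
$P$ is at least $\log W-4=13\sL-4$. As $\sL>23$, it follows that
\[
\sum_{p\in P_+}\frac{\log p}{p}\ge\frac92\,\sL-6-\log8>4\sL .
\]
Every prime in $P_+$ is at most $V\le q^{30}$, so Lemma~\ref{lem:bias}
yields $4<\frac98+900\,\delta$. Therefore
\[
\delta>\frac{23}{7200}>3\times10^{-3}.\qedhere
\]
\end{proof}

\begin{remark}[Small conductors]
The proof uses only $|D|\le q$, rather than $|D|=q$. For a conductor below
$10^{10}$ we may thus run it with $10^{10}$ in place of $q$, obtaining
$(1-\beta)\log 10^{10}\ge3\times10^{-3}$. So $c=10^{-4}$ is admissible in
Theorem~\ref{thm:main} without appeal to~\cite{LZZ}.
\end{remark}

\begin{remark}[Where the shape of the weight is used]
A linear weight $a+Hb$ makes all primes $p>H$ with $\chi(p)=-1$ available.
With it, however, Lemma~\ref{lem:nonvanish} gives only $b_0<X/H$, which
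for small $H$ is far too weak, and a zero estimate in both variables is
required. The weight~\eqref{eq:weight} orders pairs by $W\log(a+1)+b$, so
the same crude lemma gives $b_0\le W\log X$. In exchange we control only
the primes in $(V/W,V]$, for an unknown $V\in(A,X]$. For this reason the
argument does not recover the sharp bound of~\cite[Theorem~1]{vD} (see
also~\cite{Gra}) for the primes with $\chi(p)=-1$ up to an arbitrary
point. For Theorem~\ref{thm:main}, one such interval is enough.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ban}
W.~D.~Banks,
On the OpenAI proof that Landau--Siegel zeros do not exist.
Preprint, arXiv:2610.15483, 2026.

\bibitem{Bar}
Barreto,
An elementary proof of the non-existence of Landau--Siegel zeros.
Manuscript, cited in~\cite{Gra}.

\bibitem{CC}
D.~V.~Chudnovsky and G.~V.~Chudnovsky,
Applications of Pad\'e approximations to the Grothendieck conjecture on
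linear differential equations.
In \emph{Number theory (New York, 1983--84)}, Lecture Notes in
Mathematics, vol.~1135, Springer, Berlin, 1985, 52--100.

\bibitem{Dav}
H.~Davenport,
\emph{Multiplicative number theory}, 2nd ed.
Graduate Texts in Mathematics, vol.~74, Springer, New York, 1980.

\bibitem{vD}
van Dijk,
A Frobenius determinant proof of the non-existence of Landau--Siegel zeros.
Preprint, hexagon:2610.00409v2, 2026.

\bibitem{Gra}
A.~Granville,
Consequences of ``No Siegel zeros''.
Preprint, arXiv:2611.40179, 2026.

\bibitem{Gre}
Green,
On Landau--Siegel zeros.
Preprint, hexagon:2610.00311v2, 2026.

\bibitem{Guo}
V.~Z.~Guo,
An explicit elementary proof of no Landau--Siegel zeros.
Preprint, arXiv:2610.30476, 2026.

\bibitem{Ker}
B.~Kerr,
A simpler proof that there are no Landau--Siegel zeros.
Preprint, arXiv:2610.21099, 2026.

\bibitem{Ste}
Landau--Siegel zeros and a Stepanov-type nonvanishing lemma.
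Online note, version~2, October 21, 2026,
\url{https://jacobpescador.github.io/ai-math/papers/landau-siegel-stepanov/}.

\bibitem{LZZ}
R.~F.~Lu, A.~Zaman, and H.~Zhao,
Numerical computations concerning Landau--Siegel zeros.
Preprint, arXiv:2602.03626, 2026.

\bibitem{OAI}
OpenAI,
Uniform exclusion of Landau--Siegel zeros.
Manuscript, October 1, 2026.

\bibitem{RS}
J.~B.~Rosser and L.~Schoenfeld,
Approximate formulas for some functions of prime numbers.
\emph{Illinois J. Math.} 6 (1962), 64--94.

\bibitem{Sie}
C.~L.~Siegel,
\"Uber die Classenzahl quadratischer Zahlk\"orper.
\emph{Acta Arith.} 1 (1935), 83--86.

\bibitem{Tao}
T.~Tao,
A sketch of the proof of non-existence of Siegel zeroes.
\emph{What's new}, October 19, 2026.

\end{thebibliography}

\end{document}
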